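\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}[1]{\mathbf 1_{#1}}
\newcommand{\op}{o_{\p}}
\newcommand{\Op}{O_{\p}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Diam}{\mathsf{Diam}}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The longest cycle covers half of the emerging strong giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\eps\to0$ and $\eps^3n\to\infty$, then the longest directed cycle in the random digraph with edge probability $(1+\eps)/n$ has length $(2+o(1))\eps^2n$ in probability. This is half the size of the largest strongly connected component. Earlier results gave the lower bound $1.581$ and the upper bound $4$ for the constant. We also find the first-order asymptotics of the diameter on both sides of the critical window. The asymptotic formulas extend to random digraphs with given degrees, under a third moment condition.
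\end{abstract}

\maketitle

\section{\bf Introduction}

In this paper, paths and cycles are directed and do not repeat vertices, and their length is their number of edges. For a finite digraph $g$, the \emph{circumference} $\Circ(g)$ is the length of a longest cycle, $\Path(g)$ is the length of a longest path, and the \emph{diameter} $\Diam(g)$ is the largest finite distance from one vertex to another.

Let $\vec G(n,p)$ be the digraph on $[n]=\{1,\dots,n\}$ that contains each of the $n(n-1)$ possible edges independently with probability $p$. Karp \cite{Kar90} and {\L}uczak \cite{Luc90} showed that a giant strongly connected component appears at $p=1/n$. If $p=(1+\eps)/n$ with $\eps\to0$ and $\eps^3n\to\infty$, then this component has $(4+\op(1))\eps^2n$ vertices, by a theorem of {\L}uczak and Seierstad \cite{LS09}. Our main result determines how much of it a single cycle can visit.

\begin{thm}\label{thm:cycle}
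Let $p=(1+\eps)/n$, where $\eps=\eps(n)\to0$ and $\eps^3n\to\infty$. Then
\[
\Circ(\vec G(n,p))=(2+\op(1))\,\eps^2n
\qquad\text{and}\qquad
\Path(\vec G(n,p))=(2+\op(1))\,\eps^2n .
\]
\end{thm}

Here $X_n=\op(x_n)$ means that $X_n/x_n\to0$ in probability, and $X_n=\Op(x_n)$ means that $X_n/x_n$ is tight. We write \emph{whp} for ``with probability tending to one''.

To prove the theorem, we prune the digraph until it consists of long bare paths that meet in threes. We then relax the search for a long cycle to a linear program for flows. On the local limit of the pruned digraph, this program and its dual can be solved exactly using logistic random variables. The fraction one half arises as the probability that one such variable exceeds an independent copy of itself.

The same pruning gives the diameter, both above and below the critical window.

\begin{thm}\label{thm:diam}
Let $p=(1+\eps)/n$, where $\eps\to0$. If $\eps^3n\to\infty$, then
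\[
\Diam(\vec G(n,p))=(3+\op(1))\,\frac{\ln(\eps^3n)}{\eps}.
\]
If $\eps^3n\to-\infty$, then $\Diam(\vec G(n,p))$ and $\Path(\vec G(n,p))$ are both $(1+\op(1))|\eps|^{-1}\ln(|\eps|^3n)$.
\end{thm}

The study of long paths in sparse random digraphs goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS81}, who proved that there is a path of linear length when the mean out-degree $c=np$ is a constant larger than $1$. For large $c$ the circumference is well understood. Krivelevich, Lubetzky and Sudakov \cite{KLS13} showed that a longest cycle misses about $2e^{-c}n$ vertices, and Anastos and Frieze \cite{AF22} showed that its length divided by $n$ converges. Near $c=1$, Krivelevich and Sudakov \cite{KS13} used depth-first search to find a cycle whose length has order $\eps^2n$, but the constant was not determined.

For the undirected graph $G(n,p)$ in the regime of Theorem~\ref{thm:cycle}, {\L}uczak \cite{Luc91} showed that the circumference divided by $\eps^2n$ lies asymptotically between $4/3$ and $1.874$. Kemkes and Wormald \cite{KW13} lowered the upper bound to $1.74$, and Anastos \cite{Ana23} raised the lower bound to $1.581$. A coupling of McDiarmid \cite{McD80} transfers lower bounds from $G(n,p)$ to $\vec G(n,p)$. As far as we know, the best previous bounds for the constant in Theorem~\ref{thm:cycle} were therefore $1.581$ and $4$. Together with \cite{KW13}, our theorem shows that McDiarmid's comparison loses a constant factor near the critical point.

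The diameter of $\vec G(n,c/n)$ for fixed $c\neq1$ was found by Cai and Perarnau \cite{CP23}. Inside the critical window $\eps=O(n^{-1/3})$, the strongly connected components have a scaling limit \cite{GS23} (see \cite{DX} for random degrees), and Blanc-Renaudie \cite{BR23} showed that the longest path has length $\Op(n^{1/3})$. Theorem~\ref{thm:diam} covers the range between these results. Its undirected counterparts are due to {\L}uczak \cite{Luc98} below the window, and to Riordan and Wormald \cite{RW10} and Ding, Kim, Lubetzky and Peres \cite{DKLP10} above it.

We deduce both theorems from a result on digraphs with given degrees. For each $n$, fix in-degrees $d^-_v$ and out-degrees $d^+_v$ for $v\in[n]$, with $\sum_vd^-_v=\sum_vd^+_v=m$. Let $\rG_n$ be the directed configuration model with these degrees (see Section~\ref{sec:stubs}), and let $(D^-_n,D^+_n)$ be the degrees of a uniformly random vertex. We assume that
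\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
(D^-_n,D^+_n)\text{ converges in distribution to some }(D^-,D^+),\\
\big((D^-_n+D^+_n)(1+D^-_nD^+_n)\big)_{n\ge1}\text{ is uniformly integrable},\\
\p(D^-\ge1,D^+\ge2)>0\quad\text{and}\quad\p(D^-\ge2,D^+\ge1)>0 .
\end{gathered}
\end{equation}
Define
\[
\alpha=\frac{\E[D^-D^+(D^+-1)]}{\E[D^+]},\qquad
\beta=\frac{\E[D^-D^+(D^--1)]}{\E[D^+]},\qquad
\eps=\frac1m\sum_{v}d^-_vd^+_v-1 .
\]
Under \eqref{eq:H}, both $\alpha$ and $\beta$ are positive and finite, and $m=\Theta(n)$.

\begin{thm}\label{thm:general}
Assume \eqref{eq:H} and that $\eps\to0$.
\begin{enumerate}
\item[(i)] If $\eps^3n\to\infty$, then $\Circ(\rG_n)$ and $\Path(\rG_n)$ are both $(2+\op(1))\,\eps^2m/(\alpha\beta)$, and
\[
\Diam(\rG_n)=(3+\op(1))\,\eps^{-1}\ln(\eps^3n).
\]
\item[(ii)] If $\eps^3n\to-\infty$, then $\Diam(\rG_n)$ and $\Path(\rG_n)$ are both $(1+\op(1))|\eps|^{-1}\ln(|\eps|^3n)$.
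\end{enumerate}
If also $\E[(D_n^\pm)^2]\to\E[(D^\pm)^2]<\infty$, then the same holds for a uniformly random simple digraph with the given degrees.
\end{thm}

\paragraph{\textbf{Examples.}} The constant for the circumference depends on the degrees, while the constants for the diameter do not.

-- If $D^-$ and $D^+$ are independent with mean $1$ and variances $\sigma_-^2,\sigma_+^2>0$, then the circumference in (i) is asymptotic to $2\eps^2n/(\sigma_-^2\sigma_+^2)$. The Poisson case corresponds to Theorem~\ref{thm:cycle}.

-- Suppose that $(1+\delta)n/4$ vertices have each of the degrees $(1,2)$ and $(2,1)$, and $(1-\delta)n/4$ have each of the degrees $(1,0)$ and $(0,1)$, where $\delta\to0$ and $\delta^3n\to\infty$. Then $\eps\sim\delta/2$ and $\alpha=\beta=1/2$. The circumference is asymptotic to $2\delta^2n$ and the diameter to $6\delta^{-1}\ln(\delta^3n)$.

\medskip
\paragraph{\bf Outline.}
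In Section~\ref{sec:model} we introduce \emph{thin} digraphs, in which almost every vertex has in-degree and out-degree one, and we reduce our theorems to three propositions about them. Section~\ref{sec:prune} shows that a near-critical digraph can be pruned to a thin one. Section~\ref{sec:cycle}, the main part of the paper, finds the circumference of a thin digraph. Section~\ref{sec:diam} finds its diameter, by comparison with a digraph that is not close to critical. Section~\ref{sec:future} lists some questions.

\section{\bf The configuration model and thin digraphs}\label{sec:model}

\subsection{Stubs and pairings}\label{sec:stubs}
Give each vertex $v$ a set of $d^-_v$ \emph{in-stubs} and a set of $d^+_v$ \emph{out-stubs}. Pair the out-stubs with the in-stubs by a uniformly random bijection, and regard each pair as an edge. The result, which may have loops and multiple edges, is the \emph{configuration model} of Cooper and Frieze \cite{CF04}. The pairing can be generated one pair at a time: select an unpaired stub by any rule that depends on the past, and give it a uniformly random available partner. Whenever we stop, the remaining stubs are paired uniformly. Isolated vertices are ignored from Section~\ref{sec:smooth} on.

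Conditioned on having no loops or multiple edges, the configuration model is a uniform simple digraph with the given degrees. This event has probability bounded away from zero if $(D_n^-,D_n^+)$ converges in distribution together with its first and second moments, and the limit has positive mean and finite second moments; see \cite[Remark 1.2]{CP23}. The last assertion of Theorem~\ref{thm:general} thus follows from the others.

We will sometimes apply a result on deterministic degrees to random degrees that satisfy its hypotheses in probability. To do so, condition on the degrees and pass to subsequences along which the hypotheses hold almost surely.

\begin{proof}[Proof of Theorems~\ref{thm:cycle} and~\ref{thm:diam} using Theorem~\ref{thm:general}]
Given its degrees, $\vec G(n,p)$ is a uniform simple digraph. Its empirical degree distribution converges in probability, with all moments, to the law of two independent Poisson$(1)$ variables. Thus $\alpha=\beta=1$. The variable $m$ has mean $n(n-1)p$ and variance $O(n)$. The sum $\sum_vd^-_vd^+_v$ has mean $n(n-1)^2p^2$. Adding an edge from $u$ to $v$ changes this sum by $d^-_u+d^+_v$, so its variance is $O(n)$ by the Efron--Stein inequality. Hence
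\[
\frac1m\sum_vd^-_vd^+_v-1=np-1+\Op(n^{-1/2})=(1+\op(1))(np-1),
\]
and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Smoothing}\label{sec:smooth}
We name vertices according to their degrees $(d^-,d^+)$:
\[
\text{\emph{plain} }(1,1),\qquad\text{\emph{split} }(1,2),\qquad\text{\emph{merge} }(2,1),\qquad\text{\emph{sink} }(1,0),\qquad\text{\emph{source} }(0,1).
\]
All other vertices are \emph{exceptional}.

Let $\rH$ be a configuration model and let $\mathcal U$ be a fixed set of $u$ plain vertices. To \emph{smooth} $\mathcal U$, discard all cycles contained in $\mathcal U$, and then replace each remaining vertex of $\mathcal U$ and its two edges by a single edge. Call the resulting digraph $\Gamma$, and number its edges $1,\dots,k$ according to a fixed order of their out-stubs. Let $\ell_i$ be the number of edges of $\rH$ that make up edge $i$, and let $\ell_0-1$ be the number of vertices on discarded cycles.

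\begin{lem}\label{lem:smooth}
The digraph $\Gamma$ is a configuration model. The vector $(\ell_0,\dots,\ell_k)$ is independent of $\Gamma$, and is a uniform composition of $u+k+1$ into $k+1$ positive parts. Moreover, the following hold.
\begin{enumerate}
\item[(i)] Let $\bar\ell=(u+k)/k$. For $r\ge2$ and any fixed set $P$ of $t$ indices, $1\le t\le k$,
\[
\p\Big(\Big|\sum_{i\in P}\ell_i-t\bar\ell\Big|\ge r\bar\ell\Big)\le2\exp\Big(-\frac{r^2}{8(t+r)}\Big).
\]
\item[(ii)] If $k\to\infty$ and $u/k\to\infty$, then there is a coupling with i.i.d.\ standard exponential variables $E_0,\dots,E_k$, independent of $\Gamma$, such that $\sum_i|\ell_i-\frac ukE_i|=\op(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a pairing for $\Gamma$ and a composition. There are $u!/(\ell_0-1)!$ ways to place vertices of $\mathcal U$ along the edges, and $(\ell_0-1)!$ ways to arrange the others in cycles. The product is always $u!$, which proves the first two assertions.

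The partial sums of the composition, other than the last, form a uniform $k$-subset of $[u+k]$, and the parts are exchangeable. So for integers $0\le s\le u+k$ we have $\p(\sum_{i\in P}\ell_i\le s)=\p(X\ge t)$, where $X$ is hypergeometric with mean $s/\bar\ell$. By \cite[Theorem 2.10]{JLR00}, for $z\ge0$,
\[
\p(X\le\E X-z)\le e^{-z^2/(2\E X)}\qquad\text{and}\qquad\p(X\ge\E X+z)\le e^{-z^2/(2\E X+2z/3)} .
\]
For (i), use the first bound with $s=\lceil(t+r)\bar\ell\rceil-1$ and $z=r/2$, and the second with $s=\lfloor(t-r)\bar\ell\rfloor$ and $z=r$. If $s$ is out of range, the corresponding event is empty.

For (ii), put $p_i=E_i/\sum_jE_j$. Given the $p_i$, let $(\ell_i-1)_i$ be multinomial with $u$ trials and probabilities $(p_i)_i$. By the Dirichlet integral this is a uniform composition. The conditional mean of $\sum_i|\ell_i-1-up_i|$ is at most $\sum_i\sqrt{up_i}\le\sqrt{u(k+1)}=o(u)$. Also $\sum_i|up_i-\frac ukE_i|=u|1-\frac1k\sum_jE_j|=\op(u)$, and $k+1=o(u)$.
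\end{proof}

\subsection{Thin digraphs}
Fix $a,b>0$ and $\lambda<\min(a,b)$, and let $N=N(n)$ and $L=L(n)$ satisfy $N\to\infty$ and $L/N\to\infty$. A sequence of configuration models is \emph{thin}, with parameters $(a,b,\lambda)$ and scales $(N,L)$, if
\begin{itemize}
\item[--] there are $(1+o(1))L$ plain vertices;
\item[--] the numbers of splits, merges, sinks and sources, divided by $N$, converge to $a$, $b$, $a-\lambda$ and $b-\lambda$ respectively; and
\item[--] the sum of $(d^-_v+d^+_v)^2$ over the exceptional vertices is $o(N)$.
\end{itemize}
The condition on sources follows from the others, since there are as many in-stubs as out-stubs. The vertices that are not plain carry $(T+o(1))N$ stubs of each kind, where
\[
T=2a+2b-\lambda .
\]
We say \emph{thin in probability} if the degrees are random, the digraph is a configuration model given its degrees, and the three conditions hold in probability. A comparable description of the emerging undirected giant, as a subdivided cubic graph with trees attached, was given in \cite{Luc91,DKLP11}.

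\begin{prop}\label{prop:prune}
Assume \eqref{eq:H}, that $\eps\to0$ has constant sign $\sigma\in\{-1,1\}$, and that $|\eps|^3n\to\infty$. Then there are a constant $K>1$ and random digraphs $\rH_n$, coupled with $\rG_n$, with the following properties.
\begin{enumerate}
\item[(i)] $\rH_n$ is thin in probability, with parameters $(K,K,\sigma)$ and with $L=4K^2\eps^2m/(\alpha\beta)$ and $N=|\eps|L$.
\item[(ii)] Whp, $\rG_n$ and $\rH_n$ have the same cycles, and their values of $\Path$ and of $\Diam$ differ by $O(1/|\eps|)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:cycle}
Let $\rH$ be thin with $\lambda>0$, and put $\tau=\lambda^2/(2ab)$. Then $\Circ(\rH)$ and $\Path(\rH)$ are both $(\tau+\op(1))L$.
\end{prop}

\begin{prop}\label{prop:diam}
Let $\rH$ be thin with $\lambda\ne0$. Put $\theta=3/\lambda$ if $\lambda>0$, and $\theta=1/|\lambda|$ if $\lambda<0$. Then $\Diam(\rH)=(\theta+\op(1))\frac LN\ln N$. If $\lambda<0$, the same holds for $\Path(\rH)$.
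\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general} using the three propositions]
For $\rH_n$ we have $L/N=1/|\eps|$ and $\ln N\sim\ln(|\eps|^3n)$. If $\sigma=1$, then $\tau L=L/(2K^2)=2\eps^2m/(\alpha\beta)$. The errors in Proposition~\ref{prop:prune}(ii) are $O(L/N)$, which is negligible compared with both $L$ and $\frac LN\ln N$.
\end{proof}

\section{\bf Near-critical digraphs can be pruned to thin ones}\label{sec:prune}

We repeatedly delete edges that lead to dead ends, stopping well before none are left, and then do the same with directions reversed. Pittel and Poole \cite{PP16} analysed a deletion process of this type for digraphs with fixed mean degree above $1$. We drive ours with independent marks on the stubs, as Janson and Luczak \cite{JL07} did for the $k$-core.

\subsection{Pruning in one direction}
Let $\rG$ be any configuration model with $m$ edges, and fix $x\in(0,1)$. Let $X_v$ be independent $\mathrm{Bin}(d^+_v,x)$ variables, and set
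\[
W=\{v:X_v\ge1\},\qquad Q=\sum_{v\in W}(X_v-d^-_v).
\]
If $Q\ge0$, let $\rG'$ be a configuration model consisting of the vertices $v\in W$, with degrees $(d^-_v,X_v)$, and $Q$ further vertices that are sinks. If $Q<0$, let $\rG'$ be empty. Finally, put
\[
n_2=\#\{v:d^-_v\ge1,\ d^+_v\ge2\},\qquad s_1=\sum_vd^+_v(d^-_v-1),\qquad s_2=\sum_vd^+_v(d^-_v-1)^2 .
\]

\begin{lem}\label{lem:prune}
Suppose that $n_2\ge1$ and $s_1\le n_2x/8$. Then $\rG$ and $\rG'$ can be coupled so that, with probability at least
\[
1-\frac{8}{n_2x^2}-\frac{64s_2}{n_2^2x^3},
\]
they have the same cycles, and their values of $\Path$ and of $\Diam$ differ by at most $2+32m/(n_2x)$.
\end{lem}

\begin{proof}
Give the out-stubs independent uniform marks in $[0,1]$. Let $X_v(z)$ be the number of out-stubs of $v$ with mark at most $z$, and take $X_v=X_v(x)$. We keep a first-in first-out queue, which initially holds the in-stubs of all vertices of out-degree zero. Go through the out-stubs in decreasing order of their marks. Pair each with the first in-stub in the queue, remove that in-stub from the queue, and call the new edge \emph{pruned}. When the last out-stub of a vertex is paired, append its in-stubs to the queue. Stop when the queue is empty or all marks larger than $x$ have been used, and pair the remaining stubs uniformly.

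Given the set of values of the marks and the past, the next out-stub is uniform among the unpaired ones. So this procedure generates $\rG$. If all marks larger than $x$ get used, we obtain $\rG'$ by deleting the pruned edges and giving each in-stub left in the queue a sink of its own. Otherwise we sample $\rG'$ separately.

Once the marks larger than $z$ have been used, the number of unpaired out-stubs is $A(z)=\sum_vX_v(z)$, and the length of the queue is
\begin{equation}\label{eq:Q}
Q(z)=A(z)-\sum_vd^-_v\I{X_v(z)\ge1}=M(z)+U(z),
\end{equation}
where
\[
M(z)=\sum_v(1-d^-_v)X_v(z)\qquad\text{and}\qquad U(z)=\sum_vd^-_v(X_v(z)-1)_+ .
\]
Among the $n_2$ vertices with $d^-_v\ge1$ and $d^+_v\ge2$, let $V(z)$ count those whose first two out-stubs both have marks at most $z$. Then $U(z)\ge V(z)$.

As $z$ decreases from $1$ to $x$, the processes $A(z)/z$, $V(z)/z^2$ and $M(z)/z$ are martingales. Their means are $m$, $n_2$ and $-s_1$, and their variances at $z=x$ are at most $m/x$, $n_2/x^2$ and $s_2/x$. We apply Doob's maximal inequality and use $mx\ge n_2x^2$. With at least the stated probability, the three martingales stay within $m/2$, $n_2/2$ and $n_2x/8$ of their respective means. We work on this event. For all $z\in[x,1]$ we then have $mz/2\le A(z)\le2mz$ and
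\[
Q(z)\ge\frac{n_2z^2}2-\frac{n_2xz}4\ge\frac{n_2z^2}4\ge\kappa A(z)^2,\qquad\text{where }\kappa=\frac{n_2}{16m^2}.
\]
In particular the queue is never empty.

Divide the procedure into rounds, each of which serves the in-stubs that are in the queue when it begins. A completed round takes $A$ to $A-Q$, so it increases $1/A$ by at least $Q/A^2\ge\kappa$. The number of rounds is therefore at most
\[
h:=1+\frac1{\kappa A(x)}\le1+\frac{32m}{n_2x}.
\]
If $e$ is pruned, then its head lies outside $W$, and every edge leaving its head was pruned in an earlier round. Every edge with its tail outside $W$ is pruned. It follows that no edge enters $W$ from outside, that all cycles of $\rG$ lie in $W$, and that a path contains at most $h$ pruned edges.

The digraphs $\rG$ and $\rG'$ induce the same subgraph on $W$, and in both of them every path between two vertices of $W$ stays in $W$. Every path of $\rG$ is a possibly empty path in $W$ followed by at most $h+1$ edges. The same holds in $\rG'$ with one edge in place of $h+1$. So in both digraphs, $\Path$ and $\Diam$ exceed their values for the induced subgraph by between $0$ and $h+1$.
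\end{proof}

\subsection{Pruning in both directions}

\begin{proof}[Proof of Proposition~\ref{prop:prune}]
By \eqref{eq:H} there is $c_0>0$ such that, for large $n$, at least $2c_0m$ vertices have $d^-_v\ge1$ and $d^+_v\ge2$, and at least $2c_0m$ vertices have $d^-_v\ge2$ and $d^+_v\ge1$. Set
\[
x=2K|\eps|/\alpha,\qquad y=2K|\eps|/\beta,
\]
with $K>1$ so large that $\min(x,y)\ge16|\eps|/c_0$. Then $L=mxy$, and $mx^3$ and $my^3$ are of order $N$.

\smallskip
\emph{The first pruning.} For $\rG_n$ we have $s_1=\eps m\le n_2x/8$ and $s_2=O(m)$. So Lemma~\ref{lem:prune} applies, with failure probability $O(1/N)$ and error $O(1/|\eps|)$. Let $\rG'$ be the resulting digraph, and write $X^+_v$, $Q$, $M$ and $U$ for the variables of that lemma and its proof at $z=x$.

The variable $M$ has mean $-\eps mx$ and variance $O(mx)$, and $\eps^2mx\to\infty$. To estimate $U$, note that $\E(X^+_v-1)_+\le\binom{d^+_v}2x^2$, with asymptotic equality when the degrees of $v$ are bounded. For fixed $\Delta$, the contribution to $U$ of the vertices with $d^-_v+d^+_v\le\Delta$ has variance $O(mx^2)=o((mx^2)^2)$. By uniform integrability, the mean contribution of the other vertices is an arbitrarily small multiple of $mx^2$ when $\Delta$ is large. So $U=(1+\op(1))\alpha mx^2/2$. Using \eqref{eq:Q}, we obtain
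\begin{equation}\label{eq:MQ}
M=-(\sigma+\op(1))|\eps|mx,\qquad Q=(K-\sigma+\op(1))|\eps|mx .
\end{equation}

\smallskip
\emph{The second pruning.} Given the degrees of $\rG'$, we apply Lemma~\ref{lem:prune} to the reversal of $\rG'$, with $y$ in place of $x$. Primes denote the quantities for this digraph. Whp it has $m'=\sum_vX^+_v\le2mx$ edges, and
\[
n_2'=\#\{v:X^+_v\ge1,\ d^-_v\ge2\}\ge c_0mx,\qquad s_1'=U-Q=-M\le2|\eps|mx\le n_2'y/8 .
\]
Since $(j-1)_+^2\le j(j-1)$ for integers $j\ge0$, we also have
\[
s_2'=Q+\sum_vd^-_v(X^+_v-1)_+^2=\Op(mx^2).
\]
The lemma thus applies whp, with failure probability $\Op(1/N)$ and error $O(1/|\eps|)$. Let $\rH_n$ be the resulting digraph with the original directions restored. This proves (ii).

\smallskip
\emph{The degrees of $\rH_n$.} Let $X^-_v$ be $\mathrm{Bin}(d^-_v,y)$ variables, independent of each other and of the $X^+_v$. Whp, $\rH_n$ consists of the vertices $v\in[n]$ with $X^-_v,X^+_v\ge1$, which have degrees $(X^-_v,X^+_v)$, together with $\mathrm{Bin}(Q,y)$ sinks and some sources. By \eqref{eq:MQ} there are $(K-\sigma+\op(1))N$ sinks.

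The numbers of plain vertices, splits and merges are each sums of independent indicators. Since $x,y\to0$, \eqref{eq:H} shows that their means are asymptotic to
\[
mxy=L,\qquad\tfrac12\alpha mx^2y=KN\qquad\text{and}\qquad\tfrac12\beta mxy^2=KN .
\]
These means tend to infinity, so the three numbers are concentrated. Finally,
\[
\E\sum_vX^-_vX^+_v(X^-_v+X^+_v-2)=x^2y\sum_vd^-_vd^+_v(d^+_v-1)+xy^2\sum_vd^-_vd^+_v(d^-_v-1)\sim4KN .
\]
All summands on the left are non-negative, and each split or merge contributes $2$. So the exceptional vertices contribute $o(N)$ in expectation. As $(i+j)^2\le4ij(i+j-2)$ when $i,j\ge1$ and $i+j\ge4$, this proves (i).
\end{proof}

\section{\bf The longest cycle of a thin digraph}\label{sec:cycle}

In this section $\rH$ is thin with $\lambda>0$, and $\tau=\lambda^2/(2ab)<1/2$. We first deduce Proposition~\ref{prop:cycle} from the following statement, which is proved in Sections~\ref{sec:tree} and~\ref{sec:back}.

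\begin{prop}\label{prop:paths}
For every $\gamma>0$, the following hold whp.
\begin{enumerate}
\item[(i)] $\Path(\rH)\le(\tau+\gamma)L$.
\item[(ii)] There is a family of at most $\gamma N$ vertex-disjoint paths in $\rH$ that together contain at least $(\tau-\gamma)L$ plain vertices.
\end{enumerate}
\end{prop}

\subsection{A few long paths make one long cycle}
We set aside a small part of $\rH$ and use it to join the paths. Joining long pieces with additional random edges is a standard device; see \cite{KLS13} for digraphs, and \cite[Section 6]{Erd} for a recent version for undirected graphs that is close to ours. We need the following depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS12}.

\begin{lem}\label{lem:dfs}
Suppose that a digraph on $t\ge4r$ vertices has an edge from $A$ to $B$ whenever $A$ and $B$ are disjoint sets of $r$ vertices. Then it has a cycle of length at least $t-4r$.
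\end{lem}

\begin{proof}
Run a depth-first search until there are as many finished vertices as unvisited ones. No edge goes from a finished vertex to an unvisited one, so there are fewer than $r$ of each. The remaining vertices are on the stack and form a path with more than $t-2r$ vertices. Close it with an edge from its last $r$ vertices to its first $r$ vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle} using Proposition~\ref{prop:paths}]
Since $\Circ\le\Path+1$, only the lower bound on $\Circ(\rH)$ remains. Fix $\eta\in(0,\tau/8)$. We will choose a small $\delta>0$ and then a large $J\ge1$.

\smallskip
\emph{Setting aside links.} Choose $\lfloor\delta N\rfloor$ splits and one out-stub at each. From each chosen stub, follow the edges through plain vertices until reaching a vertex that is not plain. Call these routes \emph{links}. Delete the edges and interior vertices of all links, replace each vertex of degree $(0,2)$ by two sources, and call the result $\rH'$. Given the links, $\rH'$ is a configuration model.

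Put $q=\delta/T$, and apply Lemma~\ref{lem:smooth} with $\mathcal U$ the set of all plain vertices of $\rH$. It shows that the links have total length $(q+\op(1))L$. It also shows that the in-stubs where they end are sampled uniformly without replacement from the $(T+o(1))N$ in-stubs of vertices that are not plain. By a second moment computation, the numbers of splits, merges and sinks of $\rH'$, divided by $N$, converge in probability to $(a-\delta)(1-q)$, $b(1-q)^2$ and $(a-\lambda)(1-q)$. So for $\delta<\lambda$, the digraph $\rH'$ is thin in probability, with scales $(N,L')$ and
\[
a'=(a-\delta)(1-q),\quad b'=b(1-q)^2,\quad\lambda'=(\lambda-\delta)(1-q),\quad L'=(1-q)L .
\]
Write $\tau'=\lambda'^2/(2a'b')$, and fix $\delta$ so small that $\tau'L'\ge(\tau-\eta)L$ and $(1-q)^2>1/2$.

Call a link \emph{useful} if no link ends at its first vertex, and it ends at a merge where no other link ends. There are $(\delta(1-q)^2\,2b/T+\op(1))N$ useful links, so whp there are at least $\rho N$, where $\rho=\delta b/T$. Their ends are distinct plain vertices of $\rH'$.

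Given the links, the law of $\rH'$ is invariant under permutations of its plain vertices. We may therefore sample a copy of $\rH'$, choose paths in it, and only then permute the plain vertices uniformly. In this way the ends of the useful links occupy uniformly random distinct positions among the plain vertices, independently of the chosen paths.

\smallskip
\emph{Cutting paths into segments.} Apply Proposition~\ref{prop:paths}(ii) to $\rH'$ with $\gamma=\eta/J$, and put $s=\lceil JL/N\rceil$. Cut the paths into disjoint \emph{segments}, each of which begins and ends at a plain vertex and contains exactly $s$ plain vertices. Fewer than $s$ plain vertices are lost from each path, and hence at most $(\eta+o(1))L$ in total. So whp the number $t$ of segments satisfies
\[
ts\ge(\tau-4\eta)L\ge\tau L/2\qquad\text{and}\qquad t\le2N/J .
\]
In particular $s,t\to\infty$. The segments contain no sources, so they are also disjoint paths of $\rH$. The \emph{entrance} of a segment is the set of its first $\lceil\eta s\rceil$ plain vertices, and its \emph{exit} is the set of the last $\lceil\eta s\rceil$.

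\smallskip
\emph{Joining the segments.} Draw an arrow from one segment to another if a useful link goes from the exit of the first to the entrance of the second. Let $A$ and $B$ be disjoint sets of $r=\lceil\eta t\rceil$ segments. The exits in $A$ and the entrances in $B$ each contain at least $\eta^2\tau L/2$ of the at most $2L$ plain vertices. Place the useful links one at a time; they occupy only $o(L)$ positions. Whatever the earlier positions, each link gives an arrow from $A$ to $B$ with probability at least $p_0=(\eta^2\tau/5)^2$. The probability that some pair $(A,B)$ has no arrow is thus at most
\[
4^te^{-p_0\rho N}\le\exp\big((2J^{-1}\ln4-p_0\rho)N\big).
\]
Since $p_0$ and $\rho$ do not depend on $J$, this tends to zero when $J$ is large.

By Lemma~\ref{lem:dfs}, whp the arrows contain a cycle through at least $t-4r$ segments. Following the corresponding links and segments gives a cycle of $\rH$ with length at least
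\[
(t-4r)(s-2\lceil\eta s\rceil)\ge(1-4\eta)(1-2\eta)(\tau-4\eta)L-o(L).
\]
As $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{An exact solution on the limiting tree}\label{sec:tree}
Let $\Gamma$ be obtained from $\rH$ by smoothing all plain vertices. It has $k=(T+o(1))N$ edges. By Lemma~\ref{lem:smooth}(ii), there are i.i.d.\ exponential \emph{weights} $w_0,\dots,w_k$ of rate $T$, independent of $\Gamma$, such that
\begin{equation}\label{eq:weights}
\sum_{i=0}^k\Big|\ell_i-\frac LNw_i\Big|=\op(L),\qquad\text{and hence}\qquad\max_{0\le i\le k}\ell_i=\op(L).
\end{equation}
So we are looking for heavy families of paths in $\Gamma$. We follow the approach of Aldous \cite{Ald92,Ald01} to the random assignment problem: solve a recursion of the kind introduced by M\'ezard and Parisi \cite{MP85} on a limiting tree, and return to the finite problem through a fractional solution. The logistic law also appears in \cite{Ald01}, for a different recursion. For the relation between such recursions and linear programming duality in the case of matchings, see \cite{BBCZ11}.

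Write $e^-$ and $e^+$ for the tail and head of an edge $e$. We grow a random directed tree $\bT$ from a root edge $o$. Each missing head and each missing tail of an edge independently receives a new vertex, whose type has the following law:
\begin{equation}\label{eq:types}
\begin{array}{c|cccc}
&\text{split}&\text{merge}&\text{sink}&\text{source}\\\hline
\text{head}&a/T&2b/T&(a-\lambda)/T&0\\
\text{tail}&2a/T&b/T&0&(b-\lambda)/T
\end{array}
\end{equation}
New edges are attached to the other stubs of the new vertex, and the process is repeated. The edges have i.i.d.\ exponential weights $w_e$ of rate $T$.

In $\bT$ or $\Gamma$, let $B_R(v)$ be the weighted subgraph induced by the vertices within undirected distance $R$ of $v$. We keep all stubs of these vertices, and call a stub \emph{loose} if its edge leaves the ball. Define $B_R(e)$ in the same way, using the distance to $\{e^-,e^+\}$. A ball is \emph{regular} if it is a tree without exceptional vertices.

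For fixed $R$ and any measurable $h$ with $|h(B_R(e))|\le C(1+w_e)$ for a constant $C$,
\begin{equation}\label{eq:local}
\frac1N\sum_{e\in\Gamma}h(B_R(e))\longrightarrow T\,\E\,h(B_R(o))\qquad\text{in probability.}
\end{equation}
To see this, reveal the balls around two independent uniform edges of $\Gamma$, one pair of stubs at a time. With probability $1-o(1)$ we meet no exceptional vertex and no vertex twice, and the probabilities of the types converge to \eqref{eq:types}. So the two balls converge in total variation to independent copies of $B_R(o)$. This gives convergence of the first two moments in \eqref{eq:local}.

We now put \emph{messages} on $\bT$. Each edge $e$ delivers a message $Y_e\in[-\infty,\infty)$ to its tail and a message $Z_e\in(-\infty,\infty]$ to its head. The \emph{reply} of a vertex $v$ to an incident edge $e$ is
\[
r(v,e)=\begin{cases}
\text{the maximum of the two other messages delivered to }v&\text{if $v$ is a split,}\\
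\text{the minimum of the two other messages delivered to }v&\text{if $v$ is a merge,}\\
-\infty&\text{if $v$ is a sink,}\\
+\infty&\text{if $v$ is a source.}
\end{cases}
\]
We require that
\begin{equation}\label{eq:rec}
Y_e=r(e^+,e)+w_e\qquad\text{and}\qquad Z_e=r(e^-,e)-w_e .
\end{equation}
Informally, $Y_e$ is the profit made on $e$ and beyond its head when $e$ is used rather than unused, and $-Z_e$ is the corresponding profit on the side of its tail.

Let $Y$ and $Z$ be independent, with
\[
F(t):=\p(Y>t)=\frac\lambda a\cdot\frac1{1+e^{\lambda t}},\qquad
G(t):=\p(Z<t)=\frac\lambda b\cdot\frac1{1+e^{-\lambda t}}\qquad(t\in\mathbb R).
\]
Thus $Y$ is finite with probability $\lambda/a$ and is otherwise $-\infty$, while $Z$ is finite with probability $\lambda/b$ and is otherwise $+\infty$. When finite, they have the same logistic law. Hence
\begin{equation}\label{eq:half}
\p(Y>Z)=\frac\lambda a\cdot\frac\lambda b\cdot\frac12=\tau .
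\end{equation}
To \emph{feed} a regular ball is to deliver independent copies of $Y$ to its loose out-stubs and independent copies of $Z$ to its loose in-stubs. The relations \eqref{eq:rec} then determine all messages inside the ball.

\begin{lem}\label{lem:fixed}
If we feed the random ball $B_0(o)$, then $Y_o$ has the law of $Y$ and $Z_o$ has the law of $Z$.
\end{lem}

\begin{proof}
Direct computation gives $aF+bG=\lambda$, $F'=-bFG$ and $G'=aFG$. If $o^+$ is a split, its reply to $o$ is the maximum of two copies of $Y$. If it is a merge, its reply is distributed as $\min(Y,Z)$. Since $2a+2b=T+\lambda$, at every $t\in\mathbb R$ we have
\[
T\,\p(r(o^+,o)>t)=a(2F-F^2)+2bF(1-G)=F\,(T+\lambda-aF-2bG)=TF+F'.
\]
Therefore
\[
\p(Y_o>t)=\int_0^\infty e^{-Ts}(TF+F')(t-s)\,\mathrm ds=\Big[-e^{-Ts}F(t-s)\Big]_{s=0}^{\infty}=F(t).
\]
In the same way, $T\,\p(r(o^-,o)<t)=b(2G-G^2)+2aG(1-F)=TG-G'$, and so
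\[
\p(Z_o<t)=\int_0^\infty e^{-Ts}(TG-G')(t+s)\,\mathrm ds=G(t).\qedhere
\]
\end{proof}

The parts of $\bT$ attached to different loose stubs of a ball are independent. So Lemma~\ref{lem:fixed} shows that feeding $B_{R+1}(o)$ and restricting to $B_R(o)$ gives the same law as feeding $B_R(o)$. By Kolmogorov's extension theorem, we can define messages on all of $\bT$ that satisfy \eqref{eq:rec}. Applying the lemma repeatedly inside a large ball around $o$ gives the following property.
\begin{enumerate}
\item[($*$)] Let $B$ be the ball of radius $R\ge1$ around $o^-$, around $o^+$, or around an edge incident to one of them. Given $B$, the messages in $B$ are distributed as if $B$ had been fed.
\end{enumerate}
We do not need the messages to be determined by the weighted tree.

Define the \emph{gain} of an edge by
\begin{equation}\label{eq:gain}
g_e=w_e+r(e^+,e)-r(e^-,e)=Y_e-r(e^-,e)=r(e^+,e)-Z_e\ \in[-\infty,\infty),
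\end{equation}
and call $e$ \emph{open} if $g_e>0$. Define the \emph{potential} $\phi(v)$ of a split to be the average of the two largest messages delivered to it, and that of a merge to be the average of the two smallest. If one of these two messages is infinite, or if $v$ is a sink or a source, set $\phi(v)=0$. The variables $\phi(o^\pm)$ are integrable. Let $I$ be the event that $o$ lies on a directed path of $\bT$ that is infinite in both directions.

The next lemma says that the open edges form a flow, and that the potential certifies its optimality.

\begin{lem}\label{lem:opt}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, each of $o^-$ and $o^+$ has as many open in-edges as open out-edges.
\item[(ii)] $T\,\E[w_o\I{o\text{ open}}]=\tau$.
\item[(iii)] $T\,\E\big[(w_o+\phi(o^+)-\phi(o^-))_+\I{I}\big]=\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Given the type of $o^+$, the messages delivered to it are independent. They have the law of $Y$ on out-edges and the law of $Z$ on in-edges. The same is true for $o^-$.

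(i) Edges at sinks and sources have gain $-\infty$. At a split, the largest of the three messages is almost surely unique. By \eqref{eq:gain}, an out-edge is open exactly when it delivers the largest message, and the in-edge is open exactly when it does not. So either no edge is open, or the in-edge and one out-edge are open. At a merge the same argument applies to the smallest message, with directions reversed.

(ii) The variables $w_o$, $r(o^+,o)$ and $r(o^-,o)$ are independent. Biasing the law of $w_o$ by $Tw_o$ gives the law of $w'+w''$, where $w'$ and $w''$ are independent exponentials of rate $T$. By Lemma~\ref{lem:fixed} and \eqref{eq:half},
\[
T\,\E[w_o\I{o\text{ open}}]=\p\big(r(o^+,o)+w'>r(o^-,o)-w''\big)=\p(Y>Z)=\tau .
\]

(iii) If $Y_e$ is finite, then $Y_f$ is finite for some edge $f$ leaving $e^+$. So if $Y_o$ is finite, an infinite path starts with $o$. The edges reachable from $o$ form a branching process in which an edge has $0$, $1$ or $2$ children with probabilities $(a-\lambda)/T$, $2b/T$ and $a/T$. It survives with probability $\lambda/a=\p(Y_o>-\infty)$. Thus, almost surely, it survives exactly when $Y_o$ is finite. The same argument applies to $Z_o$. Up to a null set, $I$ is therefore the event that $g_o$ is finite.

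Suppose that $g_o$ is finite, and let $v$ be an end of $o$. Let $r=r(v,o)$, and let $\xi$ be the message that $o$ delivers to $v$; both are finite. If $v$ is a split, its other two messages are $r$ and some $r'\le r$, and $\phi(v)=\frac12(r+\max(\xi,r'))$. Since $\max(\xi,r')$ lies between $r$ and $\xi$, the potential $\phi(v)$ lies between $r$ and $(r+\xi)/2$. The same conclusion holds at a merge. By \eqref{eq:gain}, there are $\vartheta_-,\vartheta_+\in[0,1/2]$ with
\[
\phi(o^-)=r(o^-,o)+\vartheta_-g_o\qquad\text{and}\qquad\phi(o^+)=r(o^+,o)-\vartheta_+g_o .
\]
Hence $w_o+\phi(o^+)-\phi(o^-)=(1-\vartheta_--\vartheta_+)g_o$, which is non-negative if $o$ is open and non-positive otherwise. So, almost surely,
\[
(w_o+\phi(o^+)-\phi(o^-))_+\I I=(w_o+\phi(o^+)-\phi(o^-))\I{o\text{ open}} .
\]

In view of (ii), it remains to see that the two potentials cancel in expectation. Consider a single split $v$ fed with independent messages, and let $\psi_{\rm s}$ be the expectation of $\phi(v)\I{v\text{ has an open edge}}$. Define $\psi_{\rm m}$ in the same way for a merge. By (i), \eqref{eq:types} and the symmetry between two stubs of the same kind,
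\[
\E[\phi(o^+)\I{o\text{ open}}]=\frac aT\psi_{\rm s}+\frac{2b}T\cdot\frac{\psi_{\rm m}}2=\frac{2a}T\cdot\frac{\psi_{\rm s}}2+\frac bT\psi_{\rm m}=\E[\phi(o^-)\I{o\text{ open}}].\qedhere
\]
\end{proof}

\subsection{From the tree back to the digraph}\label{sec:back}
For $R\ge1$ we define two local functions, on both $\bT$ and $\Gamma$. Let $f_R(e)$ be the probability that $e$ is open when the given weighted ball $B_R(e)$ is fed. Let $\phi_R(v)$ be the expectation of $\max(-R,\min(\phi(v),R))$ when $B_R(v)$ is fed. If the relevant ball is not regular, set the value to zero.

By ($*$), these are conditional expectations on $\bT$. Martingale convergence shows that, for $v\in\{o^-,o^+\}$ and $e$ incident to $v$,
\begin{equation}\label{eq:mart}
f_R(e)\to\p(e\text{ open}\mid\bT)\qquad\text{and}\qquad\phi_R(v)\to\E[\phi(v)\mid\bT]\qquad\text{in $L^1$ as }R\to\infty .
\end{equation}
The conditioning is on the tree and its weights, and not on the messages.

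\begin{proof}[Proof of Proposition~\ref{prop:paths}(i)]
Call an edge \emph{$R$-deep} if a directed walk of length $R$ starts at its head and another ends at its tail. Put
\[
h_R(e)=(w_e+\phi_R(e^+)-\phi_R(e^-))_+\I{e\text{ is $R$-deep}} .
\]
In $\bT$, the events that $o$ is $R$-deep decrease to $I$. By \eqref{eq:mart}, Jensen's inequality and Lemma~\ref{lem:opt}(iii),
\[
\lim_{R\to\infty}T\,\E\,h_R(o)=T\,\E\big[\big(\E[w_o+\phi(o^+)-\phi(o^-)\mid\bT]\big)_+\I I\big]\le\tau .
\]
Fix $R$ with $T\,\E\,h_R(o)<\tau+\gamma/2$. In any path of $\Gamma$, all edges other than the first $R$ and the last $R$ are $R$-deep. Along these edges the values of $\phi_R$ telescope, and $|\phi_R|\le R$. By \eqref{eq:local}, every path of $\Gamma$ therefore has weight at most
\[
2R\max_ew_e+2R+\sum_{e\in\Gamma}h_R(e)\le(\tau+\gamma/2+\op(1))N .
\]
A path of $\rH$ either lies in a discarded cycle, or consists of a possibly empty path of $\Gamma$ and parts of at most two more edges. The claim now follows from \eqref{eq:weights}.
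\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}(ii)]
It is enough to find, for each $\zeta\in(0,\tau/2)$, at most $5\zeta N$ disjoint paths with at least $(\tau-3\zeta)L$ plain vertices.

For a function $f$ on edges, let $\dv f(v)$ be its sum over the out-edges of $v$ minus its sum over the in-edges. By \eqref{eq:mart} and Lemma~\ref{lem:opt}(i), $\E|\dv f_R(o^\pm)|\to0$ as $R\to\infty$. By Lemma~\ref{lem:opt}(ii), $T\,\E[w_of_R(o)]=\tau$ for every $R$. We apply \eqref{eq:local} to $w_ef_R(e)$ and, with radius $R+1$, to $|\dv f_R(e^-)|+|\dv f_R(e^+)|$. For a large fixed $R$ we get that whp
\[
\sum_{e\in\Gamma}w_ef_R(e)\ge(\tau-\zeta)N\qquad\text{and}\qquad\sum_{v\in\Gamma}|\dv f_R(v)|\le\zeta^2N .
\]

Now consider the problem of maximising
\[
\sum_ew_ef(e)-\frac1\zeta\sum_v|\dv f(v)|
\]
over all $[0,1]$-valued functions $f$ that vanish on edges at exceptional vertices. Taking $f=f_R$ shows that the maximum is at least $(\tau-2\zeta)N$. Add one new vertex, joined to and from every other vertex by edges of capacity $3$ and cost $1/\zeta$, and give each edge $e$ of $\Gamma$ the cost $-w_e$. The problem then becomes a minimum-cost circulation problem with integer capacities. Such a problem has an integer optimal solution \cite[Chapter 12]{Sch03}. Since whp $\sum_ew_e\le2N$, we obtain a $\{0,1\}$-valued $f$ with
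\[
\sum_ew_ef(e)\ge(\tau-2\zeta)N\qquad\text{and}\qquad\sum_v|\dv f(v)|\le2\zeta N .
\]

Take the subgraph of $\rH$ formed by the edges of $\Gamma$ with $f(e)=1$. By \eqref{eq:weights} and $k=o(L)$, whp it contains at least $(\tau-3\zeta)L$ plain vertices. Its vertices have total degree at most $3$, so those with equal in-degree and out-degree have degree $(1,1)$ in the subgraph. Delete the at most $2\zeta N$ other vertices, none of which is plain. What remains is a disjoint union of cycles and at most $4\zeta N$ paths.

For each fixed $j$, at most $k/j$ of these cycles use more than $j$ edges of $\Gamma$. By \eqref{eq:local}, only $\op(N)$ edges of $\Gamma$ lie on cycles of length at most $j$. So there are $\op(N)$ cycles in all. Deleting one vertex of $\Gamma$ from each of them gives the required family of paths.
\end{proof}

\begin{rk}
Every edge of a cycle is $R$-deep, and $\phi_R$ telescopes exactly around a cycle. So the proof of Proposition~\ref{prop:paths}(i) also bounds the total length of any family of edge-disjoint cycles. In Theorem~\ref{thm:general}(i), the largest such total length is thus $(2+\op(1))\eps^2m/(\alpha\beta)$ as well.
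\end{rk}

\section{\bf The diameter of a thin digraph}\label{sec:diam}

If we smooth all but $O(N)$ of the plain vertices of a thin digraph, the result is no longer close to critical. We can then use the following theorem.

\begin{thm}[Cai and Perarnau \cite{CP23}]\label{thm:CP}
Let $\Gamma_n$ be configuration models on $n$ vertices. Suppose that the degrees of a uniform vertex converge in distribution, and with all first and second moments, to $(D^-,D^+)$, which has finite second moments and $\mu=\E[D^\pm]>0$. Let
\[
\nu=\E[D^-D^+]/\mu,\qquad\chi_\pm(z)=\E\big[D^\mp z^{D^\pm}\big]/\mu,
\]
and let $\hat\nu_\pm$ be the derivative of $\chi_\pm$ at its smallest fixed point in $[0,1]$. Then $\Diam(\Gamma_n)/\ln n$ converges in probability to
\[
\frac1{\ln\nu}+\frac1{\ln(1/\hat\nu_+)}+\frac1{\ln(1/\hat\nu_-)}\quad\text{if }\nu>1,\qquad\text{and to}\qquad\frac1{\ln(1/\nu)}\quad\text{if }0<\nu<1 .
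\]
\end{thm}

We keep enough plain vertices for the lengths of all relevant paths to be concentrated at the same time.

\begin{proof}[Proof of Proposition~\ref{prop:diam}]
Fix $\eta\in(0,\theta/2)$ and a large constant $J$, and put $S=J+T$. Let $\Gamma$ be obtained from $\rH$ by smoothing all but $\lfloor JN\rfloor$ of the plain vertices. It has $\Theta(N)$ vertices and $k\sim SN$ edges, and $\bar\ell\sim L/(SN)$ in the notation of Lemma~\ref{lem:smooth}.

The digraph $\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:CP}, with
\[
\nu=\frac{J+2a+2b}S=1+\frac\lambda S\qquad\text{and}\qquad\chi_+(z)=\frac{(a-\lambda)+(J+2b)z+az^2}S .
\]
If $\lambda>0$, the smallest fixed point of $\chi_+$ is $1-\lambda/a$, and $\hat\nu_+=1-\lambda/S$. Exchanging $a$ and $b$ gives the same value for $\hat\nu_-$. So for either sign of $\lambda$, the limit in Theorem~\ref{thm:CP} is asymptotic to $\theta S$ as $J\to\infty$. Fix $J$ so large that $\eta^2S\ge192\,\theta$ and that whp
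\begin{equation}\label{eq:diamGamma}
|\Diam(\Gamma)-\theta S\ln N|\le r,\qquad\text{where }r=\eta S\ln N .
\end{equation}

A \emph{trail} is a directed walk with no repeated edge. Let $t_0=\lceil2\theta S\ln N\rceil$, and let $\nu_*=\frac1k\sum_{v\in\Gamma}d^-_vd^+_v$, which tends to $\nu$. A trail with $t$ edges is specified by an out-stub, then $t-1$ pairs consisting of an in-stub and an out-stub at a common vertex, and then an in-stub. For $t\le t_0$, the expected number of such trails in $\Gamma$ is at most
\begin{equation}\label{eq:trails}
\frac{k^2(k\nu_*)^{t-1}}{k(k-1)\cdots(k-t+1)}\le N^{1+o(1)}e^{t\lambda/S}.
\end{equation}
Since $\theta\lambda\le3$, the expected number of trails with at most $t_0$ edges is at most $N^{7+o(1)}$.

For $t\le t_0$ and large $N$ we have $t+r\le3\theta S\ln N$. The bound in Lemma~\ref{lem:smooth}(i) is then at most $2N^{-\eta^2S/(24\theta)}\le2N^{-8}$. As the lengths are independent of $\Gamma$, whp every trail of $\Gamma$ with $t\le t_0$ edges has length between $(t-r)\bar\ell$ and $(t+r)\bar\ell$ in $\rH$, and $\ell_i\le(1+r)\bar\ell$ for all $0\le i\le k$. We assume this and \eqref{eq:diamGamma}, so that $\Diam(\Gamma)\le t_0$.

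Suppose that the distance from $v$ to $v'$ in $\Gamma$ is $t<\infty$. A shortest path in $\Gamma$ shows that their distance in $\rH$ is at most $(t+r)\bar\ell$. Every path from $v$ to $v'$ uses at least $t$ edges of $\Gamma$, and its first $t$ edges already have length at least $(t-r)\bar\ell$. Any geodesic of $\rH$ either lies in a discarded cycle or in a single edge of $\Gamma$, or is a geodesic between vertices of $\Gamma$ extended by parts of at most two edges. Hence
\[
|\Diam(\rH)-\bar\ell\,\Diam(\Gamma)|\le(3r+2)\bar\ell .
\]
With \eqref{eq:diamGamma}, this shows that whp $\Diam(\rH)/(\frac LN\ln N)$ is within $5\eta$ of $\theta$.

If $\lambda<0$, take $t=\lceil(\theta+\eta)S\ln N\rceil\le t_0$ in \eqref{eq:trails}. The bound is then $N^{-\eta|\lambda|+o(1)}$, so whp $\Path(\Gamma)<t$. As above, whp
\[
\Path(\rH)\le(t+3r+2)\bar\ell\le(\theta+5\eta)\frac LN\ln N .
\]
Since $\Path\ge\Diam$ and $\eta$ is arbitrary, the proof is complete.
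\end{proof}

\section{\bf Future work}\label{sec:future}
Our results are all of first order, and they leave several questions.
\begin{enumerate}
\item A longest cycle in Theorem~\ref{thm:cycle} is made of order $\eps^3n$ bare paths, whose typical length has order $1/\eps$. Is the circumference asymptotically normal, with variance of order $\eps n$?
\item Which lengths below $2\eps^2n$ are attained by cycles? In particular, for fixed $\delta>0$, does whp every integer between $\delta\eps^2n$ and $(2-\delta)\eps^2n$ occur?
\item For $G(n,p)$, limit laws for the diameter on the scale $1/|\eps|$ are known \cite{Luc98,RW10}. What are the corresponding laws in Theorem~\ref{thm:diam}? Our pruning introduces errors of exactly this order.
\item What replaces Theorem~\ref{thm:general} when $\alpha$ or $\beta$ is infinite? Vertices of large degree should then survive the pruning, and we do not know what fraction of the giant component a longest cycle covers.
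\end{enumerate}

\end{document}
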